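\documentclass[oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\D}{\mathcal D}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\len}{length}

\begin{document}

\title[Geodesics on non-smooth saddle surfaces]
{On geodesics of non-smooth saddle surfaces \\ in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burago and Ivanov proved that geodesics on a smooth saddle surface in a
space with a smooth quadratically convex norm are shortest in their
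homotopy classes. We show that (1) this remains true for saddle surfaces
that are merely continuous, and for a wider class of norms, which
contains the $\ell^p$ norms with $1<p<\infty$; (2) for such surfaces it
fails for some strictly convex norms of any prescribed finite smoothness;
and (3) uniqueness of shortest paths, which holds on smooth and on
polyhedral saddle discs, fails on some saddle disc in every non-Euclidean
Minkowski space of dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

This paper removes the smoothness assumption from a theorem of Burago and
Ivanov \cite[Theorem 1.2]{BI11}. They consider a smooth saddle surface in
a space with a \textit{Minkowski norm}, that is, a smooth quadratically
convex one. They prove that each geodesic on it is shortest among
$C^0$-close curves, and deduce that on a complete simply connected surface
geodesics are minimizing and are determined by their endpoints.
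In \cite[Theorem 4.1]{BI13} they obtain the same conclusions for
polyhedral saddle surfaces and strictly convex $C^1$ norms.

Neither the notion of a saddle surface nor that of a geodesic involves
derivatives, so one can ask what happens without any regularity.
It turns out that minimality survives (Theorem \ref{t-main}) and
uniqueness does not (Theorem \ref{t-nonunique}). Moreover, minimality
now needs more from the norm than in the polyhedral case
(Theorem \ref{t-badnorm}).

Here are the precise statements. Throughout, $V$ is a finite
dimensional normed space.

\begin{df}
A \textit{surface} is a continuous map $S\colon M\to V$, where $M$ is a
connected two-dimensional manifold, possibly with boundary, and $S$ is
\textit{light}: the preimages of points are totally disconnected.
A continuous map $S\colon M\to V$ is \textit{saddle} if no set
$\{\ell\circ S\ge c\}$, where $\ell\in V^*$ and $c\in\R$, has a compact
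connected component disjoint from $\pd M$.
\end{df}

This is the usual requirement that no cap can be cut off by a hyperplane,
cf.~\cite{Shefel}. The surfaces of \cite{BI11} satisfy it, see Lemma
\ref{l-local}. The \textit{length} of a path $\gamma$ in $M$ is the length
of $S\circ\gamma$ in~$V$. A \textit{geodesic} is a path of finite length
whose restriction to some neighborhood of each parameter value is a
shortest path.

\begin{df}
\label{d-balanced}
A strictly convex $C^1$ norm is \textit{balanced} if there are $q>1$ and
$K_0\ge1$ such that the functions
$$
 \Phi(v)=1+\frac{\|v\|^q-1}q,\qquad
 B(v,w)=\Phi(w)-\Phi(v)-\langle d\Phi(v),w-v\rangle
$$
satisfy $B(v,w)\le K_0B(w,v)$ for all $v,w\in V$.
\end{df}

Every Minkowski norm is balanced: for $q=2$, the value $B(v,w)$ is
comparable to $\|v-w\|^2$. The $\ell^q$ norms, $1<q<\infty$, are balanced
too, since for them $B(v,w)$ is comparable to
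$\sum(|v_i|+|w_i|)^{q-2}|v_i-w_i|^2$. In convex analysis the condition on
$\Phi$ is known as a form of the engulfing property, see \cite{FM,CP}.

Our main result is the following.

\begin{theorem}
\label{t-main}
Let $S\colon M\to V$ be a saddle surface in a space with a balanced norm.
Then every geodesic on $S$ has the least length among all paths
homotopic to it with fixed endpoints.
In particular, if $M$ is simply connected, all geodesics are shortest paths.
\end{theorem}

The surface need not be Lipschitz, locally injective or complete, and the
geodesic may run along the boundary. The $\ell^q$ norms with $q\ne2$ are not
covered by \cite{BI11} even when the surface is smooth.

\begin{remark}
For a Euclidean norm the conclusion would follow from Shefel's conjecture
that saddle surfaces are locally CAT(0). Shefel proved the conjecture for
graphs in $\R^3$; see \cite{Shefel,AKP}, and \cite{PS-min,Kohl} for more
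recent work. We do not use or prove it. A non-Euclidean normed plane is
not CAT(0), so that approach is not available for other norms.
\end{remark}

In view of \cite{BI13}, one would expect Theorem \ref{t-main} to hold for
all strictly convex $C^1$ norms, and geodesics on saddle discs to be
determined by their endpoints. Both guesses are wrong.

\begin{theorem}
\label{t-badnorm}
For every integer $r\ge1$ there is a finite dimensional space with a
strictly convex $C^r$ norm, and a saddle disc in it, which contains a
geodesic that is not a shortest path.
For $r=1$ the space can be taken four-dimensional.
\end{theorem}

\begin{theorem}
\label{t-nonunique}
Let $\dim V\ge3$ and let the norm of $V$ be $C^1$, strictly convex and not
Euclidean. Then $V$ contains an embedded saddle disc, polyhedral away from
two boundary points, which is swept out by shortest paths between these
two points.
\end{theorem}

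Finally, a weaker form of minimality holds without the balance condition.
Spaces of paths $[0,1]\to M$ carry the uniform topology.

\begin{theorem}
\label{t-allnorms}
Let $S$ be a saddle surface in an arbitrary finite dimensional normed space.
Fix a homotopy class of paths with fixed endpoints.

1. For every $L$, the paths of length at most $L$ in this class form a
connected set.

2. If the norm is strictly convex, then every local minimum of length among
the paths of finite length in this class is a global minimum.
\end{theorem}

\begin{remark}
We do not claim that the balance condition is necessary in Theorem
\ref{t-main}. In particular, we do not know whether the norm in Theorem
\ref{t-badnorm} can be $C^\infty$ or three-dimensional.
\end{remark}

The proof of Theorem \ref{t-main} occupies Sections
\ref{sec-coord}--\ref{sec-geod}. In Section \ref{sec-coord} we represent a
saddle disc, up to a small error, as an average of its boundary values with
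weights that imitate harmonic measure. In Section \ref{sec-energy} we show
that these weights join any two paths by a family along which energy is
convex, and we estimate the speed of this family. Section \ref{sec-geod}
contains the proofs of Theorems \ref{t-main} and \ref{t-allnorms}.
The examples are built in Section \ref{sec-examples}, which can be read
independently.

\section{Saddle coordinates}
\label{sec-coord}

This section leads up to Proposition \ref{p-coord} and Lemma
\ref{l-wronski}. The norm plays no essential role in it.

\subsection{Preliminaries and notation}

By $|\cdot|$ we denote an auxiliary Euclidean norm, and by $C$ various
constants. Discs are closed, and are identified with the unit disc when
convenient.

\begin{lemma}
\label{l-local}
If a surface $S$ is not saddle, then for some $\ell\in V^*$ some interior
point $x$ is a component of $\{\ell\circ S\ge\ell(S(x))\}$. If moreover $S$
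is a smooth immersion, one of its second fundamental forms is definite at
some point.
\end{lemma}

\begin{proof}
A compact interior component of $\{\ell_0\circ S\ge c\}$ has an open
neighborhood $\Omega\Subset M\setminus\pd M$ with $\ell_0\circ S<c$ on
$\pd\Omega$. For small $\ep>0$, the maximum of $\ell_0+\ep|\cdot|^2$ on
$S(\overline\Omega)$ is attained at a point $y\notin S(\pd\Omega)$. The
differential $\ell$ of this function at $y$ satisfies
$\ell(v)\le\ell(y)-\ep|v-y|^2$ on $S(\overline\Omega)$. Since $S$ is light,
any $x\in\Omega\cap S^{-1}(y)$ has the required properties.
\end{proof}

Thus being saddle is a local property of surfaces, and it passes to the
universal cover. A saddle surface is not a sphere, so every compact subset
of the universal cover lies in a disc. The restriction of a saddle map to a
disc is saddle. Therefore \textit{it is enough to prove Theorems
\ref{t-main} and \ref{t-allnorms} when $M$ is a disc $D$.}

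By compactness, a light map $S\colon D\to V$ is \textit{uniformly light}: a
connected subset of $D$ has small diameter if its image does.

\begin{lemma}
\label{l-limit}
Let $\alpha_n$ be paths in $D$ with common endpoints, and $\beta_n$ paths
in $V$ with $\sup\|S\circ\alpha_n-\beta_n\|\to0$. Then the endpoints are
joined by a path of length at most $\liminf\len(\beta_n)$.
\end{lemma}

\begin{proof}
We may assume that $\len(\beta_n)\to L<\infty$, and that $\beta_n$ is
parameterized by $[0,1]$ and is $(L+o(1))$-Lipschitz. The paths $\alpha_n$
are then equicontinuous by uniform lightness, and any partial limit will do.
\end{proof}

\subsection{Almost saddle maps}

Let $D_0$ be a disc. We call a continuous map $f$ from $D_0$ to a normed
space \textit{$\delta$-saddle} if, for every linear function $\ell$ of norm
at most 1, each $x\in D_0$ is joined to $\pd D_0$ by a path along which
$\ell\circ f\ge\ell(f(x))-\delta$. A map is saddle if and only if it is
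$\delta$-saddle for all $\delta>0$. Affine images of saddle maps are saddle,
and the image of a saddle map of a disc lies in the convex hull of its
boundary values.

\begin{lemma}
\label{l-fill}
Let $S\colon D\to V$ be saddle and $\delta>0$. Every closed curve
$c\colon\pd D_0\to D$ has a continuous extension $\rho\colon D_0\to D$ such
that $S\circ\rho$ is $\delta$-saddle.
\end{lemma}

\begin{proof}
Take a fine triangulation of $D$ and deform $c$ into an edge loop by a
homotopy with small tracks. By van Kampen's lemma (see \cite[\S2]{MW}), this
loop is the boundary cycle of a reduced diagram. That is a finite
contractible planar complex with a combinatorial map to $D$, under which
triangles with a common edge have different images. Hence the link of each
interior vertex of the diagram covers the link of an interior vertex of~$D$.
Attach an annulus along the boundary cycle and map it to $D$ by the homotopy.
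This gives the disc $D_0$ and the map $\rho$.

Let $\|\ell\|\le1$. If the triangulation is fine enough, each vertex of $D$ is
joined to $\pd D$ by an edge path on which $\ell\circ S$ is never more than
$\delta/2$ below its initial value. Starting at any preimage of the vertex,
this path can be lifted to the diagram until the lift meets the boundary
cycle. From there we cross the annulus. Other starting points are first moved
to a nearby vertex, or directly across the annulus.
\end{proof}

The next lemma is a discrete version of Perron's method.

\begin{lemma}
\label{l-perron}
Let $f\colon D_0\to V$ be $\delta$-saddle, $\delta\le1$. Every continuous
$g\colon\pd D_0\to[0,1]$ has a continuous extension $u\colon D_0\to\R$ such
that $(f,u)$ is $C\sqrt\delta$-saddle. Here $V\oplus\R$ has the sum norm and
$C$ is an absolute constant.
\end{lemma}

\begin{proof}
Triangulate $D_0$ so that $f$ and $g$ oscillate by at most $\delta$ on each
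simplex, and consider functions on the set of vertices. Put
$\eta=4\sqrt\delta$. Call a function $h$ \textit{good} if each vertex $x$ is
joined to $\pd D_0$ by an edge path on which $h\ge h(x)-\eta$. Let
$\mathcal F$ consist of the functions $\ell\circ f+\mathrm{const}$ with
$\|\ell\|\le\delta^{-1/2}$. The difference of any two of them is good.

Let $\mathcal U$ be the set of functions $u$ such that $u\le g$ on the
boundary and $u-\phi$ is good for every $\phi\in\mathcal F$. This set contains
$0$, is bounded above by $1+\eta$, and is closed under limits and under taking
maxima. Let $u$ be its largest element. Raising the value at a boundary vertex
preserves goodness, so $u=g$ on the boundary.

We claim that $\phi_0-u$ is good for every $\phi_0\in\mathcal F$. If not, then
for some $x_0$ the component $\Omega\ni x_0$ of
$\{\phi_0-u\ge(\phi_0-u)(x_0)-\eta\}$ misses the boundary. Replacing $x_0$ by
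a maximum point of $\phi_0-u$ on $\Omega$, shrinking $\Omega$ accordingly, and
adding a constant to $\phi_0$, we may assume that $u\ge\phi_0$ on $\Omega$ with
equality at~$x_0$. For some $\ep>0$ we have $u\ge\phi_0+\eta+\ep$ at all outer
neighbors of $\Omega$. Define $u'=\max\{u,\phi_0+\ep\}$ on $\Omega$ and $u'=u$
elsewhere.

Let us check that $u'-\phi$ is good for $\phi\in\mathcal F$. If $u'(x)=u(x)$,
the old path from $x$ works. Otherwise follow the path from $x$ provided for
$\phi_0-\phi$ up to its first vertex $y\notin\Omega$. Before $y$ we have
$u'-\phi\ge\phi_0+\ep-\phi\ge(u'-\phi)(x)-\eta$, and
$$
 (u-\phi)(y)\ge(\phi_0-\phi)(y)+\eta+\ep\ge(u'-\phi)(x).
$$
So we can continue along the path from $y$ provided for $u-\phi$. Thus
$u'\in\mathcal U$, contrary to the maximality of $u$. The claim follows.

Now let $\|\ell\|\le1$ and $|a|\le1$. If $|a|\ge\sqrt\delta$, then
$|a|^{-1}(\ell\circ f+au)$ is good. If $|a|<\sqrt\delta$, then
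$\ell\circ f+au$ is within $5\sqrt\delta$ of $\ell\circ f$. It remains to
extend $u$ linearly to the triangles, and to correct its boundary values by
adding a continuous function bounded by~$\delta$.
\end{proof}

Let $\Gamma\subset\R^N$ be the closed broken line through the basis vectors
$e_1,\dots,e_N$; indices are taken modulo $N$. The first part of the following
lemma is a variant of Rad\'o's three-point lemma \cite{Rado}, and the second
is a variant of the monotonicity theorem of Petrunin and Stadler
\cite{PS-mon}. We need versions that tolerate an error~$\delta$.

\begin{lemma}
\label{l-rado}
Let $P\subset\R^2$ be a convex polygon with vertices $p_1,\dots,p_N$ and all
angles less than $\pi$. Let $\om\colon D_0\to\R^N$ be a $\delta$-saddle map
sending $\pd D_0$ homeomorphically onto $\Gamma$, and let $X=\sum\om_ip_i$.
For $x,x'\in D_0$ put $r=|X(x)-X(x')|+\delta$. Then, with $C=C(P)$:

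1. $|\om(x)-\om(x')|\le Cr$.

2. The points $x$ and $x'$ are joined by a path whose $X$-image has diameter
at most $Cr$.
\end{lemma}

\begin{proof}
1. Fix $i$. For a unit vector $e\in\R^2$ let
$h_e=\langle e,X\rangle+\ep\om_i$. The increments of $h_e$ along the edges of
$\Gamma$ are $\langle e,p_{k+1}-p_k\rangle+O(\ep)$, and adjacent edges of $P$
are not parallel. So for small $\ep=\ep(P)$ the sublevel and superlevel sets of
$h_e|_{\pd D_0}$ are connected. Moreover, as $e$ makes a full turn, a maximum
point $y$ and a minimum point $y'$ of $h_e|_{\pd D_0}$ each go once around the
circle. (They slide along an edge when its increment vanishes.) Hence
$\arg(y-y')$ changes by $\pm2\pi$.

Suppose that $\om_i(x)-\om_i(x')>Cr$ with $C$ large. Let
$m_e=\frac12(h_e(x)+h_e(x'))$. Let $U_e\ni x$ and $U'_e\ni x'$ be components of
$\{h_e>m_e\}$ and $\{h_e<m_e\}$. Both meet $\pd D_0$, since $\om$ is
$\delta$-saddle. Therefore $y\in U_e$ and $y'\in U_e'$, and a loop in one of
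these sets has zero winding number around the points of the other. It follows
that $\arg(z-z')$ has a continuous branch on $U_e\times U'_e$. Normalize it by
a value at $(x,x')$ that does not depend on $e$. A path in $U_e\times U'_e$
stays in this set when $e$ is perturbed, so the value of the branch at $(y,y')$
varies continuously. It returns to its initial value after the full turn, a
contradiction.

2. Assume that $X(x)=0$, and multiply $r$ by a large constant. For a list $E$
of vectors of length at most 1 put
$$
 U(E;s)=\{z\in D_0:\langle e,X(z)\rangle>-s\text{ for all }e\in E\}.
$$
We show by induction that $x$ and $x'$ are joined in $U(E;(2k-1)r)$ if $E$ has
$k$ terms. The case where $E$ consists of the four vectors $(\pm1,0)$,
$(0,\pm1)$ gives the assertion. For $k=1$, both points are joined to $\pd D_0$
in $U(E;r)$, and $U(E;r)\cap\pd D_0$ is connected.

Let $E=(E',e^0,e^1)$ have $k+1$ terms and let $s=(2k-1)r$. For each $e$ in the
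segment $[e^0,e^1]$ there is a path $\alpha_e$ from $x$ to $x'$ in $U(E',e;s)$.
If $e'$ is close to $e$, then $\alpha_e$ and $\alpha_{e'}$ both lie in
$U(E',e;s+r)$. They are homologous in $U(E',e;s+2r)$, because every point
outside the latter set is joined to $\pd D_0$ outside the former. All the sets
$U(E',e;s+2r)$ lie in $U_0\cup U_1$, where $U_i=U(E',e^i;s+2r)$. So
$\alpha_{e^0}\subset U_0$ and $\alpha_{e^1}\subset U_1$ are homologous in
$U_0\cup U_1$. By the Mayer--Vietoris sequence, $x$ and $x'$ are joined in
$U_0\cap U_1$.
\end{proof}

\subsection{The construction}

A \textit{marked rectangle} is a rectangle $R\subset\R^2$ with distinct points
$x_1,\dots,x_N\in\pd R$, which are listed counterclockwise and include the
corners.

\begin{df}
\textit{Saddle coordinates} on a marked rectangle $R$ are the components of a
Lipschitz saddle map $\om\colon R\to\R^N$ such that $\om(x_i)=e_i$, the map
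$\om$ is affine on each segment $[x_i,x_{i+1}]$, and $\sum\om_i(x)x_i=x$ for all
$x\in R$. A \textit{model} is a map $\sum\om_ia_i$, where $\om_i$ are saddle
coordinates and $a_i$ are points of a vector space.
\end{df}

By the convex hull property, $\om_i\ge0$ and $\sum\om_i=1$. The graph of a
model is a linear image of $\om$, so it is a saddle surface.

\begin{proposition}
\label{p-coord}
Let $S\colon D\to V$ be a saddle surface and $\ep>0$. Let $R$ be a marked
rectangle and $c\colon\pd R\to D$ a closed curve whose arcs $c([x_i,x_{i+1}])$
are sufficiently small, depending on $S$ and $\ep$. Then there are saddle
coordinates $\om$ on $R$ and a continuous extension $\pi\colon R\to D$ of $c$
such that
$$
 \Big\|S\circ\pi-\sum\om_iS(c(x_i))\Big\|<\ep .
$$
Moreover, for every rectangle $R'$ with $N$ marked points $x_i'$, the map
$\sum\om_ix_i'$ is a bi-Lipschitz homeomorphism $R\to R'$. Thus it carries
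$\om$ to saddle coordinates on~$R'$.
\end{proposition}

\begin{proof}
Let $a_i=S(c(x_i))$, and let $\ep_1>0$ bound the oscillation of $S\circ c$ on
each $[x_i,x_{i+1}]$. We may take $\ep_1$ as small as we wish.

\textit{Step 1: a polygon inside $R$.}
For $\tau\in(0,1)$ define $e'_i\in\R^N$ and $p_i\in R$ by the cyclic systems
$$
 e'_i=(1-\tau)e_i+\tau e'_{i+1},\qquad p_i=(1-\tau)x_i+\tau p_{i+1}.
$$
Fix $\tau$ so small that the linear map $e_k\mapsto a_k$ sends each $e_i'$ to
within $\ep_1$ of $a_i$. Each $p_i$ is a combination of all the $x_k$ with
positive weights, so it is interior to~$R$. The triangles
$T_i=x_ix_{i+1}p_{i+1}$ are thus positively oriented. The closed broken line
$p_1\dots p_N$ turns left at $p_{i+1}$ by the angle of $T_i$ at this vertex.
The other angles of the triangles add up to the angle sum $(N-2)\pi$ of the
$N$-gon $x_1\dots x_N$, so the total turn is $2\pi$. Hence the broken line
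bounds a polygon $P$ as in Lemma \ref{l-rado}. The oriented boundaries of $P$
and the $T_i$ add up to $\pd R$, so these polygons tile~$R$.

\textit{Step 2: coordinates on $P$.}
Identify $\pd R$, $\pd P$ and $\Gamma$ linearly on edges, and identify them with
$\pd D_0$. Apply Lemma \ref{l-fill}, and then Lemma \ref{l-perron} $N$ times.
For every $\delta>0$ we get an extension $\rho\colon D_0\to D$ of $c$, and an
extension $\om^\delta\colon D_0\to\R^N$ of the identification
$\pd D_0\to\Gamma$, such that $(S\circ\rho,\om^\delta)$ is $\delta$-saddle.
Comparing with the boundary values, we see that
\begin{equation}
\label{e-close}
 \Big\|S\circ\rho-\sum\om_i^\delta a_i\Big\|\le\ep_1+O(\delta).
\end{equation}
The image of $X^\delta=\sum\om_i^\delta p_i$ contains $P$ for degree reasons.
By Lemma \ref{l-rado}, the $C$-Lipschitz functions
$w_i^\delta(p)=\min_x\big(\om^\delta_i(x)+C|p-X^\delta(x)|\big)$ satisfy
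$\om^\delta=w^\delta\circ X^\delta+O(\delta)$. Let $w\colon P\to\R^N$ be a
partial limit of $w^\delta$ as $\delta\to0$. Then $w$ is Lipschitz, it extends
the identification $\pd P\to\Gamma$, and $\sum w_i(p)p_i=p$. It is saddle: take
the paths provided for $\om^\delta$, map them by $X^\delta$, and stop them
at~$\pd P$.

\textit{Step 3: coordinates on $R$.}
Put $\om=\sum w_ie_i'$ on $P$, and let $\om$ map $T_i$ affinely to the triangle
$e_ie_{i+1}e'_{i+1}$. These definitions agree on common edges. Only the saddle
property needs checking. Let $\ell$ be a linear function. From any point we can
reach $\pd R$ or one of the $p_i$ with an arbitrarily small loss in
$\ell\circ\om$. From $p_i$ we can go without loss either to $x_i$, or to
$p_{i+1}$ with a strict gain. The latter cannot happen $N$ times in a row. So
$\om$ is saddle.

For another rectangle $R'$, construct $P'$ and $T_i'$ with the same $\tau$. The
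map $\sum\om_ix'_i$ takes $T_i$ affinely onto $T_i'$. On $P$ it equals
$\sum w_ip_i'$, which maps $P$ onto $P'$ and is bi-Lipschitz by Lemma
\ref{l-rado}. This proves the last assertion.

\textit{Step 4: the map $\pi$.}
Fix a small $\delta$ with $w^\delta$ close to $w$. For $p\in P$ let
$\pi_0(p)=\rho(x)$ for some $x$ with $X^\delta(x)=p$, taking $x\in\pd D_0$ if
$p\in\pd P$. Put $\pi_0=c$ on $\pd R$ and $\pi_0=c(x_i)$ on the rest of $T_i$,
with either choice on common edges. By \eqref{e-close}, $S\circ\pi_0$ is within
$4\ep_1$ of $\sum\om_ia_i$. By the two parts of Lemma \ref{l-rado}, the
preimages of nearby points of $P$ are joined by a path on which $\om^\delta$ is
almost constant. On this path $S\circ\rho$ oscillates by at most $3\ep_1$. By
uniform lightness, the local oscillation of $\pi_0$ is therefore as small as we
wish. Since $D$ is convex, a partition of unity turns $\pi_0$ into a nearby
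continuous map $\pi$ with the same boundary values.
\end{proof}

Denote the coordinates in the plane by $(t,\la)$, and put
$$
 [u,v,w]=\det\begin{pmatrix}u&v&w\\u_t&v_t&w_t\\u_\la&v_\la&w_\la\end{pmatrix}.
$$
The following inequality is an analog of the total positivity of planar
harmonic measure, cf.~\cite{Fomin}.

\begin{lemma}
\label{l-wronski}
Let $u,v,w$ be the sums of saddle coordinates over three disjoint arcs of
$\pd R$, listed counterclockwise. Then $[u,v,w]\ge0$ almost everywhere.
\end{lemma}

\begin{proof}
Take a positively oriented polygon $P$ as in Lemma \ref{l-rado}, and numbers
$s_i>0$. The map with components $s_i\om_i/\sum_ks_k\om_k$ is injective, and it
is saddle because projective maps preserve half-spaces. By Lemma \ref{l-rado},
$\sum s_i\om_ip_i/\sum s_i\om_i$ is an orientation preserving homeomorphism
$R\to P$. Its Jacobian is nonnegative wherever $\om$ is differentiable. By the
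Cauchy--Binet formula, this means that
$$
 \sum_{i<j<k}s_is_js_k\operatorname{area}(p_ip_jp_k)\,[\om_i,\om_j,\om_k]\ge0 .
$$
Letting all but three of the $s_i$ tend to zero gives $[\om_i,\om_j,\om_k]\ge0$.
Now sum over the arcs.
\end{proof}

\section{Energy estimates}
\label{sec-energy}

In this section we derive integral estimates from Lemma \ref{l-wronski}. Unless
stated otherwise, the norm is balanced and $\Phi$, $B$ are as in Definition
\ref{d-balanced}. Note that $\Phi(v)\ge\|v\|$, with equality for unit vectors.
We write $B_v(w)=B(v,v+w)$; this is a convex function of~$w$.

\subsection{Balanced norms}

\begin{lemma}
\label{l-balanced}
There is $p>1$ such that, for all $u,v,w\in V$ and $|s|\le s_0$,
$$
 B_v(sw)\le C(s_0)|s|^pB_v(w),\qquad B(v,w)\le C\big(B(u,v)+B(u,w)\big).
$$
\end{lemma}

\begin{proof}
Let $\phi(s)=B_v(sw)$, $w\ne0$. Then $B(v+sw,v)=s\phi'(s)-\phi(s)$, so
$1+1/K_0\le s\phi'/\phi\le1+K_0$. This gives the first inequality for $s>0$,
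with $p=1+1/K_0$. For $r>0$ we have
$$
 r\phi(-1)\le B(v-w,v+rw)\le K_0B(v+rw,v-w)\le K_0\big(\phi(-1)+(r+1)\phi'(r)\big).
$$
Taking $r=2K_0$ yields $\phi(-1)\le C\phi(1)$, which settles the case $s<0$.
Finally,
$$
 B(v,w)+B(v,2v-w)=B(u,w)+B(u,2v-w)-2B(u,v),
$$
and $B(u,2v-w)\le C(B(u,v)+B(u,w))$ by convexity and the first inequality.
\end{proof}

Together with Jensen's inequality, the lemma shows that
\begin{equation}
\label{e-jensen}
 B_v\Big(\int w\,d\sigma\Big)\le C(s_0)\int B_v(w)\,d|\sigma|
\end{equation}
for every signed measure $\sigma$ on $V$ of total variation at most $s_0$.

\subsection{Convexity of energy}

By a \textit{strip} we mean a Lipschitz map $f\colon[0,1]^2\to V$ which has a
saddle graph and is affine on each vertical side. For a strip define
$$
 E(\la)=\int_0^1\Phi(f_t(t,\la))\,dt,\qquad
 \bar E(\la)=(1-\la)E(0)+\la E(1),\qquad \D=\bar E-E .
$$
We call $\D$ the \textit{deficit}. Applying Proposition \ref{p-coord} to the
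graph, we see that each strip is a uniform limit of \textit{model strips}, that
is, strips which are models. Their boundary curves are broken lines inscribed
in that of~$f$.

Let $f$ be a model strip. We may assume that all marked points lie on the
horizontal sides: the coordinate of any other marked point can be distributed
linearly between the ends of its side. Let $\Theta_0$ and $\Theta_1$ be the
bottom and the top side, each identified with $[0,1]$, and let
$\Theta=\Theta_0\cup\Theta_1$. For an unmarked $\theta\in\Theta$, let $F_\theta$
and $G_\theta$ be the sums of the $\om_i$ over the marked points that lie on the
same side as $\theta$, to the right and to the left of $\theta$ respectively.
Thus $F_\theta+G_\theta$ equals $1-\la$ for $\theta\in\Theta_0$ and $\la$ for
$\theta\in\Theta_1$. Note that $F_\theta=0$ for $t=0$ and $G_\theta=0$ for
$t=1$. Put
$$
 z_\theta=f_t(\theta),\qquad j_\theta=\pd_tF_\theta,\qquad k_\theta=\pd_\la F_\theta .
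$$
Summation by parts gives
\begin{equation}
\label{e-repr}
 f=(1-\la)f(0,0)+\la f(0,1)+\int_\Theta F_\theta z_\theta\,d\theta,\qquad
 t=\int_\Theta F_\theta\,d\theta .
\end{equation}
The function $j_\theta=[1,F_\theta,\la]$ equals $[G_\theta,F_\theta,\la]$ for
$\theta\in\Theta_0$ and $[1-\la,F_\theta,G_\theta]$ for $\theta\in\Theta_1$. So
$j_\theta\ge0$ by Lemma \ref{l-wronski}, and $F_\theta$ is nondecreasing on
every horizontal segment. Furthermore,
\begin{equation}
\label{e-kernel}
 f_t=\int_\Theta j_\theta z_\theta\,d\theta,\qquad
 \int_\Theta j_\theta\,d\theta=1,\qquad \int_\Theta k_\theta\,d\theta=0,
\end{equation}
and $\int_0^1j_\theta\,dt$ equals $1-\la$ for $\theta\in\Theta_0$ and $\la$ for
$\theta\in\Theta_1$. Hence
\begin{equation}
\label{e-deficit}
 \D(\la)=\int_0^1\Big(\int_\Theta j_\theta\Phi(z_\theta)\,d\theta-\Phi(f_t)\Big)dt
 =\int_0^1\!\!\int_\Theta j_\theta B(f_t,z_\theta)\,d\theta\,dt .
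\end{equation}

\begin{lemma}
\label{l-convex}
For every strip, $E$ is convex and continuous on $[0,1]$. This holds with any
convex function in place of $\Phi$.
\end{lemma}

\begin{proof}
For a model strip, $E\le\bar E$ by Jensen's inequality and the first identity in
\eqref{e-deficit}. Energy is lower semicontinuous, and it does not increase when
a curve is replaced by an inscribed broken line. So $E\le\bar E$ for every strip.
Applying this to the parts $\la_1\le\la\le\la_2$ of the strip gives convexity. A
convex lower semicontinuous function on a segment is continuous.
\end{proof}

\subsection{The vertical derivative}

Let $f$ be a model strip. For $\xi,\theta\in\Theta$ put
$J_{\xi\theta}=[1,F_\xi,F_\theta]=j_\xi k_\theta-j_\theta k_\xi$. By
\eqref{e-repr} and \eqref{e-kernel},
\begin{equation}
\label{e-vertical}
 k_\theta=\int_\Theta J_{\xi\theta}\,d\xi,\qquad
 f_\la=f(0,1)-f(0,0)+\frac12\iint_{\Theta^2}J_{\xi\theta}(z_\theta-z_\xi)\,d\xi\,d\theta .
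\end{equation}
For $\xi<\theta$ in $\Theta_0$ put $W_{\xi\theta}=G_\xi j_\theta+F_\theta j_\xi$.
The symbol $\iint_{\xi<\theta}$ denotes integration over such pairs. Note that
$\iint_{\xi<\theta}W_{\xi\theta}\le2$.

\begin{lemma}
\label{l-jacobian}
No function $J_{\xi\theta}$ changes sign. For $\xi<\theta$ in $\Theta_0$ we
have, almost everywhere,
\begin{equation}
\label{e-key}
 J_{\xi\theta}\ge0,\qquad
 0\le W_{\xi\theta}-\la(J_{\xi\theta}-j_\theta)\le\min\{j_\xi,j_\theta\};
\end{equation}
in particular $J_{\xi\theta}\le(j_\xi+j_\theta)/\la$. If $\xi$ or $\theta$ lies
in $\Theta_1$, then $|J_{\xi\theta}|\le(j_\xi+j_\theta)/(1-\la)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{l-wronski} repeatedly. For $\xi<\theta$ in $\Theta_0$,
$$
 J_{\xi\theta}=[1-F_\xi,F_\xi-F_\theta,F_\theta]\ge0,\qquad
 W_{\xi\theta}-\la(J_{\xi\theta}-j_\theta)=[G_\xi,F_\theta,\la]\ge0.
$$
The last determinant can only grow when the arcs are enlarged, so it is at most
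$[G_\xi,F_\xi,\la]=j_\xi$ and at most $[G_\theta,F_\theta,\la]=j_\theta$. The
case $\xi,\theta\in\Theta_1$ follows by the reflection $\la\mapsto1-\la$. If
$\xi\in\Theta_0$ and $\theta\in\Theta_1$, then
$$
 J_{\xi\theta}=[G_\xi,F_\xi,F_\theta]+[F_\xi,F_\theta,G_\theta],
$$
and the two terms lie in $[0,j_\xi]$ and $[0,j_\theta]$ respectively.
\end{proof}

The next lemma is the main estimate. It says that the weights $\om_i(x)$ can
spread over a curved part of the bottom only at the cost of a deficit.

\begin{lemma}
\label{l-spread}
For a model strip,
$$
 \mathcal A(\la):=\int_0^1dt\iint_{\xi<\theta}W_{\xi\theta}B(z_\xi,z_\theta)\le C\D(\la),
$$
where $C$ depends only on $\Phi$. Consequently, at every point $x=(t,\la)$,
\begin{equation}
\label{e-spread}
 \iint_{\xi<\theta}G_\xi(x)F_\theta(x)B(z_\xi,z_\theta)\le C\D(\la).
\end{equation}
\end{lemma}

\begin{proof}
The quantity $A(\la)=\int_0^1W_{\xi\theta}\,dt$ is the integral of the form
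$G_\xi\,dF_\theta-F_\theta\,dG_\xi$ along a horizontal segment. This form
vanishes on the vertical sides, and its differential is
$-2(J_{\xi\theta}-j_\theta)\,dt\wedge d\la$. By Stokes' formula, $A$ is Lipschitz
and $A'=2\int_0^1(J_{\xi\theta}-j_\theta)\,dt$. So \eqref{e-key} gives
$$
 2A-\la A'\le2\int_0^1\min\{j_\xi,j_\theta\}\,dt .
$$
By Lemma \ref{l-balanced},
$$
 \min\{j_\xi,j_\theta\}B(z_\xi,z_\theta)\le
 C\big(j_\xi B(f_t,z_\xi)+j_\theta B(f_t,z_\theta)\big).
$$
Together with \eqref{e-deficit}, this yields
$2\mathcal A-\la\mathcal A'\le C\D$, that is,
$(\mathcal A/\la^2)'\ge-C\D/\la^3$. We have $\mathcal A(1)=0$, and $\D(s)/s$ is
nonincreasing by Lemma \ref{l-convex}. Therefore
$$
 \mathcal A(\la)\le C\la^2\int_\la^1\frac{\D(s)}{s^3}\,ds\le C\D(\la).
$$
To get \eqref{e-spread}, note that to the right of $x$ the function $F_\theta$
is at least $F_\theta(x)$, while $G_\xi$ decreases to zero. Thus
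$A(\la)\ge F_\theta(x)G_\xi(x)$.
\end{proof}

\begin{lemma}
\label{l-tilt}
Let $f$ be a strip such that $\|f(0,1)-f(0,0)\|\le\Lambda$, and
$\|f_t\|\le\Lambda$ on the horizontal sides. Then for every $K>0$ and almost
every $\la\le\frac12$,
$$
 \int_0^1\big(\Phi(f_t+K\la f_\la)+\Phi(f_t-K\la f_\la)\big)\,dt
 \le2\bar E(\la)+C(K,\Lambda)\big(\D(\la)+\la^p\big).
$$
\end{lemma}

\begin{proof}
First let $f$ be a model strip. By \eqref{e-vertical} and Lemma \ref{l-jacobian},
$$
 \la f_\la=\iint_{\xi<\theta}\min\{\la J_{\xi\theta},W_{\xi\theta}\}(z_\theta-z_\xi)+r,
 \qquad \|r\|\le C\Lambda\la .
$$
Write $z_\theta-z_\xi=(z_\theta-f_t)-(z_\xi-f_t)$. By \eqref{e-jensen} and Lemma
\ref{l-balanced},
\begin{align*}
 B_{f_t}(\pm K\la f_\la)
 &\le C\la^p+C\iint_{\xi<\theta}W_{\xi\theta}\big(B(f_t,z_\xi)+B(f_t,z_\theta)\big)\\
 &\le C\la^p+C\iint_{\xi<\theta}W_{\xi\theta}B(z_\xi,z_\theta)
   +C\int_{\Theta_0}j_\theta B(f_t,z_\theta)\,d\theta .
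\end{align*}
In the second step we used
$B(f_t,z_\theta)\le C(B(f_t,z_\xi)+B(z_\xi,z_\theta))$ for the part
$F_\theta j_\xi$ of $W_{\xi\theta}$, and the symmetric inequality for the other
part. Integrate in $t$ and apply Lemma \ref{l-spread} and \eqref{e-deficit}. The
assertion follows, because $\Phi(v+w)+\Phi(v-w)=2\Phi(v)+B_v(w)+B_v(-w)$.

In general, approximate $f$ by model strips $f_i$. Then $\bar E_i\le\bar E$ and
$\limsup\D_i\le\D$. The integral of the left-hand side over any interval of
values of $\la$ is convex in $f$ and lower semicontinuous under uniform
convergence. So the inequality persists in the limit.
\end{proof}

When the bottom is straight we need a different estimate.

\begin{lemma}
\label{l-square}
Let $\Psi=B_v$ for some $v\in V$. Let $g\colon[0,h]^2\to V$ be a model that
vanishes on the bottom side, and let $\dot g$ denote its derivative along the
boundary. Then
$$
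 \int_0^{3h/4}\!\!\int_{h/4}^{3h/4}\big(\Psi(g_t)+\Psi(g_\la)\big)\,dt\,d\la
 \le Ch\oint\Psi(\dot g).
$$
\end{lemma}

\begin{proof}
By scaling, assume that $h=1$. Using the same saddle coordinates, write
$g=g^1+g^2$, where $g^1$ is a model strip equal to $g$ on the horizontal sides.
By \eqref{e-jensen}, $\oint\Psi(\dot g^i)\le C\oint\Psi(\dot g)$, and it is
enough to treat the summands separately.

Apply \eqref{e-kernel} and \eqref{e-vertical} to $g^1$. Pairs
$\xi,\theta\in\Theta_0$ contribute nothing, since $z=0$ on $\Theta_0$. For the
other pairs, $|J_{\xi\theta}|\le4(j_\xi+j_\theta)$ when $\la\le\frac34$. So by
\eqref{e-jensen},
$$
 \Psi(g^1_t)+\Psi(g^1_\la)\le C\Psi(g^1(0,1))
 +C\iint_{\Theta^2}(j_\xi+j_\theta)\big(\Psi(z_\xi)+\Psi(z_\theta)\big).
$$
It remains to integrate, using $\int j_\theta\,dt\le1$. The map $g^2$ becomes a
model strip when $t$ and $\la$ are interchanged. For $\frac14\le t\le\frac34$ the
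same bound on $J_{\xi\theta}$ then holds for all pairs, and we conclude as before.
\end{proof}

\section{Minimality of geodesics}
\label{sec-geod}

Let $S\colon D\to V$ be a saddle disc in a space with a balanced norm. A
geodesic is covered by finitely many overlapping shortest paths. By induction
and scaling, Theorem \ref{t-main} therefore reduces to the following statement.

\begin{proposition}
\label{p-glue}
Let $\gamma\colon[0,1]\to D$ be a unit-speed path and $0<a<b<1$. If
$\gamma|_{[0,b]}$ and $\gamma|_{[a,1]}$ are shortest paths, then so is $\gamma$.
\end{proposition}

The idea is as follows. A shorter path would give, by convexity, curves which
are shorter than $\gamma$ by a small amount $\Delta$. We show that one can get
from $\gamma|_{[a,b]}$ to such a curve and back at a cost much smaller than
$\Delta$. Then one of the two given parts of $\gamma$ can be shortened.

\subsection{The excess function}
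\label{ss-setup}

Suppose that a path $\sigma\colon[0,1]\to D$ with the same endpoints has
constant speed less than~1. We may assume that $a$ and $b$ are dyadic rationals.
Map the boundary of the unit square to $D$ by $\gamma$ on the bottom, by $\sigma$
on the top, and by constants on the vertical sides. Mark the multiples of
$2^{-n}$ on the horizontal sides. For large $n$, Proposition \ref{p-coord} gives
model strips $f_n$, constant on the vertical sides, and extensions $\pi_n$ of the
boundary map, with $\sup\|S\circ\pi_n-f_n\|\to0$.

We apply the notation of Section \ref{sec-energy} to $f_n$, often omitting $n$.
Constants do not depend on $n$, and $o(1)$ tends to zero uniformly as
$n\to\infty$. We have $\|z_\theta\|\le1$, and on $\Theta_0$ the vectors
$z_\theta$ converge almost everywhere to the velocity of $S\circ\gamma$. Put
$$
 \Delta_n(\la)=E_n(0)-E_n(\la)=\D_n(\la)+\la\Delta_n(1).
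$$
This function is concave and continuous. Since $E_n(0)\to1$ and $\sigma$ is
shorter than $\gamma$, the number $\Delta_n(1)$ has a positive limit. Hence
\begin{equation}
\label{e-gain}
 \la+\D_n(\la)\le C\Delta_n(\la).
\end{equation}

Let $d_n$ be the length pseudometric on the square induced by $f_n$. Identify
$[0,1]$ with the bottom side, and define the \textit{excess}
$$
 e_n(x)=d_n(a,x)+d_n(x,b)-(b-a).
$$
By Lemma \ref{l-limit}, the distances $d_n(0,b)$, $d_n(a,1)$ and $d_n(a,b)$ tend
to $b$, $1-a$ and $b-a$. The horizontal segment through $x=(t,\la)$ has length at
most $E_n(\la)\le1-\Delta_n(\la)$. By the triangle inequality,
$$
 d_n(0,b)+d_n(a,1)\le1-\Delta_n(\la)+d_n(a,x)+d_n(x,b).
$$
Thus
\begin{equation}
\label{e-excess}
 e_n(t,\la)\ge\Delta_n(\la)-o(1).
\end{equation}

We also need two bounds that follow from the identities
$t=\int_\Theta F_\theta\,d\theta$ and $1-t=\int_\Theta G_\theta\,d\theta$ by
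monotonicity in $\theta$. For $\theta\in\Theta_0$,
\begin{equation}
\label{e-markov}
 G_\theta(t,\la)\ge1-\la-\frac t\theta,\qquad
 F_\theta(t,\la)\ge1-\la-\frac{1-t}{1-\theta}.
\end{equation}
We now reach a contradiction with \eqref{e-excess}, in each of two cases.

\subsection{The case without straight segments}

Assume that $S\circ\gamma$ is not affine on any subinterval of $[a,b]$.

We introduce new coordinates $(\tau,\mu)\in[a,b]\times[0,1]$ using the last
assertion of Proposition \ref{p-coord}. The marked points of $[a,b]$ stay where
they are, and all the others are spaced evenly along the top side, in their
cyclic order. Thus $\mu$ is the sum of the $\om_i$ over the marked points outside
$[a,b]\times\{0\}$, and $|\tau-t|\le\mu$. In the new coordinates $f_n$ is affine
on the vertical sides, which have length at most $2^{-n}$, and
$\|\pd_\tau f_n\|\le C$. Let
$$
 I_n(\mu)=\int_a^be_n(\tau,\mu)\,d\tau .
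$$

\textit{A lower bound.}
Fix $a<t_1<t_2<\theta_1<b$, and let $x=(t,\la)$ with $t\in[t_1,t_2]$ and $\la$
small. By \eqref{e-markov}, $G_\xi(x)$ is bounded away from zero for
$\xi>\theta_1$. The integral of $B(z_\xi,z_\theta)$ over $\theta_1<\xi<\theta<b$
has a positive limit, because $S\circ\gamma$ is not affine on $[\theta_1,b]$. So
by \eqref{e-spread}, the total weight at $x$ of the bottom marked points to the
right of $b$ is at most $C\D_n(\la)$. The same holds to the left of $a$. By
\eqref{e-gain} we get $\mu(x)\le C\Delta_n(\la)$. If $\la$ is not small, this
inequality is immediate from \eqref{e-gain}. Now \eqref{e-excess} shows that for
some $c_0>0$ and all small $\mu$,
\begin{equation}
\label{e-lower}
 \liminf I_n(\mu)\ge c_0\mu .
\end{equation}

\textit{An upper bound.}
For each $\mu_1\in(0,1]$, the map $f_n/(b-a)$ on $[a,b]\times[0,\mu_1]$ becomes a
strip when the rectangle is rescaled to the unit square. Its horizontal
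derivative is then $\pd_\tau f_n$. Hence the functions
$\hat E_n(\mu)=\int_a^b\Phi(\pd_\tau f_n)\,d\tau$ are convex, and
\begin{equation}
\label{e-hat}
 b-a-o(1)\le\hat E_n(\mu)\le b-a+C\mu,\qquad e_n\le C\mu+o(1).
\end{equation}
Here the first and the last inequality hold because a horizontal segment joins
$a$ to $b$ up to an error $o(1)$. Pass to a subsequence along which $\hat E_n$
converges pointwise to a function $\hat E$. Then $\hat E$ is convex and has a
minimum at 0, so $(\hat E(\mu)-\hat E(0))/\mu$ has a \textit{finite} limit as
$\mu\to0$. Given $\ep>0$, we can therefore choose $\mu_1$ so that the deficit
$\hat\D_n$ of $\hat E_n$, taken relative to the interval $[0,\mu_1]$, satisfies
$\lim\hat\D_n(\mu)\le\ep\mu$ on this interval.

Let $u_1=d_n(a,\cdot)$ and $u_2=-d_n(\cdot,b)$, so that $e_n=u_1-u_2-(b-a)$.
These functions are Lipschitz. At almost every point,
$du_i(v)\le\|df_n(v)\|\le\Phi(df_n(v))$ for all $v$. Fix $K\ge1$, and take
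$v=(1,K\mu)$ for $u_1$ and $v=(1,-K\mu)$ for $u_2$. Adding, we get
$$
 \pd_\tau(u_1+u_2)+K\mu\,\pd_\mu e_n\le
 \Phi(\pd_\tau f_n+K\mu\,\pd_\mu f_n)+\Phi(\pd_\tau f_n-K\mu\,\pd_\mu f_n).
$$
The integral of the first term in $\tau$ is $2(b-a)+o(1)$. By Lemma \ref{l-tilt}
and \eqref{e-hat}, for almost all $\mu\le\mu_1/2$,
$$
 K\mu I_n'(\mu)\le C\mu+C_K\big(\hat\D_n(\mu)+(\mu/\mu_1)^p\big)+o(1).
$$
Here $C$ and $C_K$ do not depend on $\ep$ and $\mu_1$, and $C$ does not depend
on~$K$. Divide by $K\mu$ and integrate from $\mu'$ to $\mu$. Let $n\to\infty$ and
then $\mu'\to0$, using \eqref{e-hat} to bound $I_n(\mu')$. This gives
$$
 \limsup I_n(\mu)\le(C/K+C_K\ep)\mu+C_K(\mu/\mu_1)^p .
$$
If we choose $K$ large, then $\ep$ small, and then $\mu$ small, this contradicts
\eqref{e-lower}.

\subsection{The case of a straight segment}

Now assume that $S\circ\gamma$ has constant velocity $v$ in a neighborhood of a
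segment $[t_1,t_2]\subset(a,b)$. Let $I\subset[0,1]$ be the maximal interval
containing $[t_1,t_2]$ on which this is so. Put $\Psi=B_v$ and
$\zeta_\theta=z_\theta-v$. Let $g=f_n-tv-\mathrm{const}$, with the constant
chosen so that $g=0$ on $[t_1,t_2]\times\{0\}$.

We use three small parameters $h$, $\eta$ and $\Delta$. They are chosen in this
order, and then $n$ is taken large. Dependence of constants on these parameters
is shown by subscripts. Let $\la_*$ be the least solution of
$\Delta_n(\la_*)=\Delta$, and let $R=[t_1,t_2]\times[0,\la_*]$. By
\eqref{e-gain}, $\la_*\le C\Delta$. By concavity and \eqref{e-excess},
\begin{equation}
\label{e-half}
 e_n(t,\la)\ge\tfrac12\Delta-o(1)\qquad\text{for }\tfrac12\la_*\le\la\le\la_* .
\end{equation}

\textit{Step 1: the top of $R$.}
In \eqref{e-spread}, let $\xi$ range over a fixed segment in the interior of $I$
to the right of $t_2$. There $z_\xi=v$, and $G_\xi$ is bounded away from zero on
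$R$ by \eqref{e-markov}. Argue symmetrically on the left. Since $\zeta=0$ on
compact parts of the interior of $I$, we obtain
\begin{equation}
\label{e-tails}
 \int_{t_2}^1F_\theta\Psi(\zeta_\theta)\,d\theta
 +\int_0^{t_1}G_\theta\Psi(\zeta_\theta)\,d\theta\le C\Delta\qquad\text{on }R,
\end{equation}
where the integrals are taken in $\Theta_0$. For $\theta\in\Theta_1$ we have
$F_\theta\le\la_*\le C\Delta$ on $R$. So by \eqref{e-kernel} and Jensen's
inequality,
\begin{equation}
\label{e-top}
 \int_{t_1}^{t_2}\Psi(g_t(t,\la_*))\,dt\le
 \int_\Theta\big(F_\theta(t_2,\la_*)-F_\theta(t_1,\la_*)\big)\Psi(\zeta_\theta)\,d\theta
 \le C\Delta .
\end{equation}

\textit{Step 2: vertical segments.}
For $\theta\in\Theta_0$ let
$\phi(\theta)=\big|\int_{t_1}^\theta\Psi(\zeta_\xi)\,d\xi\big|$. By
\eqref{e-tails} and monotonicity in $\theta$, the oscillation of $F_\theta$ on
$R$ is at most $m_\theta$, where
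$$
 m_\theta=\min\{1,C\Delta/\phi(\theta)\}\ \text{ on }\Theta_0,\qquad
 m_\theta=C\Delta\ \text{ on }\Theta_1 .
$$
Let $\tilde F_\theta$ be the truncation of $F_\theta$ to the interval
$F_\theta(R)$. The function $J_{\xi\theta}$ does not change sign, and $F_\xi$ has
variation 2 along the boundary of the unit square. So Stokes' formula on the
square gives
$$
 \iint_R|J_{\xi\theta}|\,dt\,d\la\le\Big|\oint\tilde F_\theta\,dF_\xi\Big|\le2m_\theta .
$$
By \eqref{e-vertical}, $\iint_R|k_\theta|\le4m_\theta$.

Let $\rho_\theta=1/\eta$ on the $\eta$-neighborhood of the endpoints of $I$ in
$\Theta_0$, and $\rho_\theta=1$ on the rest of $\Theta$. Define a function $\nu$
on $R$ by
$$
 \nu=\frac1{\la_*}+\int_\Theta\frac{|k_\theta|\rho_\theta}{m_\theta}\,d\theta .
$$
Then $\iint_R\nu\le C$. Since $g_\la=\int_\Theta k_\theta\zeta_\theta\,d\theta$,
we can apply \eqref{e-jensen} to the vectors $m_\theta\zeta_\theta/\rho_\theta$
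with the weights $k_\theta\rho_\theta/(m_\theta\nu)$. This gives
$$
 Z:=\iint_R\nu\,\Psi(g_\la/\nu)
 \le C\int_\Theta\rho_\theta\Psi\Big(\frac{m_\theta\zeta_\theta}{\rho_\theta}\Big)d\theta
 \le C\int_\Theta\rho_\theta^{1-p}m_\theta^p\Psi(\zeta_\theta)\,d\theta .
$$
The substitution $\phi=\phi(\theta)$ shows that
$\int_{\Theta_0}m_\theta^p\Psi(\zeta_\theta)\,d\theta\le C\Delta$, because $p>1$.
Outside the $\eta$-neighborhood of the endpoints of $I$, either
$\zeta_\theta=0$, or $m_\theta\le C_\eta\Delta$ by the maximality of $I$.
Therefore
\begin{equation}
\label{e-Z}
 Z\le C\eta^{p-1}\Delta+C_\eta\Delta^p .
\end{equation}

\textit{Step 3: a small window.}
By averaging over $s$, we find a rectangle $Q=[s,s+h]\times[0,\la_*]\subset R$
with the following properties. The integral of $\Psi(g_t)$ over its top is at
most $Ch\Delta$, see \eqref{e-top}. On each of its vertical sides,
$\int\nu\,d\la\le C$ and $\int\nu\Psi(g_\la/\nu)\,d\la\le CZ$. On each vertical
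side introduce a parameter $y\in[0,h]$ by
$$
 dy=\frac h2\Big(\frac1{\la_*}+\frac\nu{\int\nu\,d\la}\Big)d\la .
$$
Then $dy/d\la\ge h\nu/C$. As $r\Psi(w/r)$ is nonincreasing in $r$, it follows
that $\int\Psi(dg/dy)\,dy\le C_hZ$. We have thus defined a Lipschitz
homeomorphism $c$ from the boundary of the square $Q'=[s,s+h]\times[0,h]$ onto
$\pd Q$. It preserves $t$, and
$$
 \oint\Psi\big((g\circ c)\dot{\ }\big)\le H:=Ch\Delta+C_hZ,\qquad
 \la\circ c\ge\la_*(2y/h-1).
$$

Apply Proposition \ref{p-coord} to the graph of $g$ over $Q$ and the curve $c$,
with finer and finer markings of $Q'$. Here $n$ is fixed. We get models
$(t,\la^i,g^i)$ on $Q'$ such that $(t,\la^i)\in Q$ and $g^i-g(t,\la^i)\to0$
uniformly as $i\to\infty$. Both $\la^i$ and $g^i$ vanish on the bottom side.
Since saddle coordinates are nonnegative, $\la^i\ge\la_*(2y/h-1)$ throughout~$Q'$.

\textit{Step 4: a cheap detour.}
For $s+\frac38h\le r\le s+\frac58h$, consider the broken line
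$$
 y=\tfrac34h-6|t-r|,\qquad |t-r|\le\tfrac18h ,
$$
parameterized by $t$. By Lemma \ref{l-square} and Fubini's theorem, the integral
of $\Psi(dg^i/dt)$ along this line is at most $CH$ on average over $r$. Apply
the same lemma to the real function $\la^i$, with a quadratic $\Psi$. It bounds
the average of $\int|d\la^i/dt|^2\,dt$ independently of $i$. For each $i$ choose
$r$ so that both integrals are at most three times their averages, and let
$i\to\infty$ along a subsequence.

In the limit we obtain an absolutely continuous curve $t\mapsto(t,\la(t))$ in
$Q$, defined on an interval of length $h/4$. It starts and ends on the bottom,
it passes through a point $x$ with $\la\ge\la_*/2$, and along it
$\int\Psi(dg/dt)\,dt\le CH$. Since $g$ vanishes at both ends and $\Phi(v)=1$,
the length of its $f_n$-image is at most
$$
 \int\Phi\Big(v+\frac{dg}{dt}\Big)dt=\frac h4+\int\Psi\Big(\frac{dg}{dt}\Big)dt
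 \le\frac h4+CH .
$$
Extend the curve along the bottom to $a$ and $b$. By \eqref{e-Z},
$$
 e_n(x)\le CH\le Ch\Delta+C_h\eta^{p-1}\Delta+C_{h,\eta}\Delta^p .
$$
The right-hand side is less than $\Delta/4$ for suitable $h$, $\eta$ and
$\Delta$. This contradicts \eqref{e-half} for large $n$. Proposition
\ref{p-glue} and Theorem \ref{t-main} are proved. \qed

\subsection{Arbitrary norms}

\begin{proof}[Proof of Theorem \ref{t-allnorms}]
We may assume that $M=D$. We may also assume that the given paths have constant
speed, since a path can be deformed to its constant speed parameterization
through reparameterizations. For two such paths $\gamma$ and $\sigma$, construct
$f_n$ and $\pi_n$ as in Subsection \ref{ss-setup}.

1. If both lengths are at most $L$, then $\|\pd_tf_n\|\le L$ by \eqref{e-kernel}.
By uniform lightness, the paths $\pi_n(\cdot,\la)$ form an equicontinuous family.
The arcs $\la\mapsto\pi_n(\cdot,\la)$ join $\gamma$ to $\sigma$ in the space of
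paths. A subsequence of them converges in the Hausdorff sense to a connected set,
which consists of paths of length at most $L$.

2. Let $\len(\sigma)<\len(\gamma)=1$ and $\Phi=\frac12(1+\|\cdot\|^2)$. Lemma
\ref{l-convex} and \eqref{e-gain} remain valid. For a small $\Delta$, let $\la_*$
be the least solution of $\Delta_n(\la_*)=\Delta$. Any partial limit of the paths
$\pi_n(\cdot,\la_*)$ has length at most $1-\Delta$. We must show that it is close
to $\gamma$ when $\Delta$ is small. By uniform lightness, it is enough to show
that $f_n(t,\la)-f_n(t,0)$ is uniformly small for $\la\le\la_*$.

Let $\D^0_n$ be the deficit computed for the Euclidean norm $|\cdot|$, which is
balanced with $q=2$. Since $\Phi$ is strictly convex and $\|z_\theta\|\le1$, the
first identity in \eqref{e-deficit} gives $\D^0_n\le\ep+C_\ep\D_n$ for every
$\ep>0$. So $\D_n^0(\la)$ is small. By \eqref{e-repr}, with integrals in
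$\Theta_0$,
$$
 f_n(t,\la)-f_n(t,0)=\int_t^1F_\theta z_\theta\,d\theta-\int_0^tG_\xi z_\xi\,d\xi+O(\la),
$$
and the numbers $m_+=\int_t^1F_\theta\,d\theta$ and $m_-=\int_0^tG_\xi\,d\xi$
differ by $O(\la)$. By the Cauchy--Schwarz inequality and the Euclidean case of
\eqref{e-spread},
$$
 \Big|m_-\int_t^1F_\theta z_\theta\,d\theta-m_+\int_0^tG_\xi z_\xi\,d\xi\Big|^2
 \le Cm_+m_-\D^0_n(\la).
$$
Dividing by $\max\{m_+,m_-\}^2$, we find that
$|f_n(t,\la)-f_n(t,0)|\le C\sqrt{\D^0_n(\la)}+C\la$, which is small.
\end{proof}

\section{Counterexamples}
\label{sec-examples}

Both examples are discs made of infinitely many flat faces. Each of their points
lies on a straight segment of the surface with ends on the boundary, so they are
saddle. As in \cite{BI11}, we verify that a path is shortest by means of a
\textit{calibrator}. This is a function whose increment along any path is at
most the length, with equality for the given path. For a unit vector $v$, let
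$L_v$ be the differential of the norm at~$v$.

\subsection{Non-unique shortest paths}

The idea is to narrow a beam of parallel geodesics by repeated refraction. It
was used in \cite[Observation 2]{BI13} to produce asymptotic geodesics in an
abstract polyhedral Finsler space. Here the beam has to be realized in a given
normed space, and has to close up within finite length.

\begin{proof}[Proof of Theorem \ref{t-nonunique}]
For distinct unit vectors put $\beta(v,w)=1-L_v(w)>0$. We claim that for some
distinct unit vectors $v_1,v_2,v_3$ the number
$$
 \rho=\frac{\beta(v_1,v_2)\beta(v_2,v_3)\beta(v_3,v_1)}
 {\beta(v_2,v_1)\beta(v_3,v_2)\beta(v_1,v_3)}
$$
differs from 1. Otherwise the triples $(v,w,-w)$ give $L_v(w)=L_w(v)$. Then
$\langle d\|\cdot\|^2(v),w\rangle$ is symmetric in $v,w\in V$, hence bilinear,
and the norm is Euclidean. After perturbing and reordering the $v_i$, we may
assume that they are linearly independent and that $\rho<1$. We work in their
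span, and extend $v_i$ and $L_i=L_{v_i}$ to 3-periodic sequences.

Let $\xi_i=L_{i+1}-L_i$ and $H_i=\ker\xi_i$. Equip the plane $H_i$ with the area
form $\det(\cdot,\cdot,w)/\xi_i(w)$, which does not depend on $w\notin H_i$. The
projection $P_i\colon H_{i-1}\to H_i$ along $v_i$ has determinant
$$
 \frac{\xi_{i-1}(v_i)}{\xi_i(v_i)}=-\frac{\beta(v_{i-1},v_i)}{\beta(v_{i+1},v_i)} .
$$
So $\det(P_3P_2P_1)=-\rho$. Since $\xi_0+\xi_1+\xi_2=0$, the three planes contain
a common line, and this line is fixed pointwise by the projections. Hence
$P_3P_2P_1$ has an eigenvector $Z_0\in H_0$ with eigenvalue $-\rho$. For $i\ge1$
put $Z_i=P_iZ_{i-1}=Z_{i-1}+b_iv_i$; then $Z_{i+3}=-\rho Z_i$. No $b_i$ vanishes,
for otherwise $Z_i$ would lie in all three planes and would be fixed.

Let $q_0=v_0/2$ and $q_i=q_{i-1}+\rho^{i/3}v_i$ for $i\ge1$. For $i\ge0$ put
$q_{-i-1}=-q_i$ and $Z_{-i-1}=Z_i$. Let $\gamma_s$ be the broken line with
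vertices $q_i+sZ_i$, $i\in\mathbb Z$, completed by its two limit points, which do
not depend on $s$. For a small $s_0$ and $|s|\le s_0$, its $i$th edge is a
positive multiple of $v_{|i|}$. These edges sweep out a trapezoid $T_i$. The
trapezoids and the two limit points form a disc.

This disc is embedded if $s_0$ is small. Indeed, the linear function equal to 1
at $v_1,v_2,v_3$ separates non-adjacent trapezoids from each other, and
trapezoids from the limit points. Adjacent trapezoids are not coplanar, because
for $i\ge0$ the vector
$$
 (1+\rho)Z_i=-(b_{i+1}v_{i+1}+b_{i+2}v_{i+2}+b_{i+3}v_{i+3})
$$
is not in the span of $v_i$ and $v_{i+1}$.

Consider the 1-form equal to $L_{|i|}$ on $T_i$. These forms agree along the
common sides of the trapezoids, as $Z_i\in H_i$ for $i\ge0$. Their primitive
extends continuously to the limit points, and it is a calibrator for
every~$\gamma_s$.
\end{proof}

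\begin{remark}
The finite unions $T_{-n}\cup\dots\cup T_n$ are simply connected polyhedral
spaces with unique geodesics, and they converge to our disc in the
Gromov--Hausdorff sense. If $V$ has a Minkowski norm, this answers the
Gromov--Hausdorff version of \cite[Problem 2]{BI13} in the negative, for spaces
with boundary.
\end{remark}

\subsection{A non-minimizing geodesic}

\begin{proof}[Proof of Theorem \ref{t-badnorm}]
Choose real numbers $Q>r$ and $P>2Q$, and an integer $d>P$. For $r=1$ we can
take $d=3$. For $y\in\R^d$ let $\psi(y)=\sum\big((y_i)_+^P+(-y_i)_+^Q\big)$. The
inequality
$$
 \big(t+\psi(y)\big)_+^{r+1}+\big(-t+\psi(-y)\big)_+^{r+1}\le1
$$
defines the unit ball of a strictly convex $C^r$ norm on $\R\times\R^d$. This
ball lies in $\{t+\psi(y)\le1\}$, and it coincides with this set near the unit
vector $v=(1,0)$.

Extend the basis $e_k$ of $\R^d$ to a $d$-periodic sequence. Below, $k\ge k_0$,
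where $k_0$ is large. The vector $v_k=(1-2^{-Pk},2^{-k}e_k)$ has norm 1, and
$$
 L_k:=L_{v_k}=\frac{(1,\,P2^{-(P-1)k}e_k^*)}{1+\ep_k},\qquad \ep_k=(P-1)2^{-Pk}.
$$
Call the segment from $-\sum_{i\ge k,\ i\text{ odd}}2^{-i}v_i$ to
$v+\sum_{i\ge k,\ i\text{ even}}2^{-i}v_i$ the $k$th chord. Its vector is
$w_k=v+\sum_{i\ge k}2^{-i}v_i$. The $k$th and the $(k+1)$st chords are sides of a
nondegenerate triangle $T_k$, whose third side is $2^{-k}v_k$. These triangles,
glued along the chords and completed by the limit segment $[0,v]$, form a disc.
Its map to the space is light, since preimages of points are countable.

The boundary of the disc consists of the $k_0$th chord and a path $\gamma$. This
path runs along the third sides of the odd triangles, then along $[0,v]$, and
then along the third sides of the even triangles. By strict convexity, $\gamma$
is longer than the chord. It remains to prove that $\gamma$ is a geodesic.

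We look for a covector $L'_k=(1-\ep,-\sigma e_k^*)$ that agrees with $L_{k-1}$ on
$w_k$ and with $L_{k+1}$ on $w_{k+1}$. The $e_k$-coordinates of $w_k$ and
$w_{k+1}$ are $b_k=4^{-k}/(1-4^{-d})$ and $4^{-d}b_k$. For $w=w_k$ and
$w=w_{k+1}$ we thus have $t(w)-L_k(w)=(1+o(1))\ep_k$ as $k\to\infty$. So the
conditions on $L_k'$ read
\begin{align*}
 (1+o(1))\ep+\sigma b_k&=(1+o(1))\ep_{k-1},\\
 (1+o(1))\ep+4^{-d}\sigma b_k&=(4^{-P}+o(1))\ep_{k-1}.
\end{align*}
Since $4^{-d}<4^{-P}<1$, this system has a solution in which $\ep$ and
$\sigma b_k$ are both positive and comparable to $2^{-Pk}$. Then $\sigma$ is
comparable to $2^{-(P-2)k}$, and $P>2Q$ implies that $\sigma^{Q/(Q-1)}=o(\ep)$.
Maximizing $L_k'$ over $\{t+\psi(y)\le1\}$, we get
$$
 \|L_k'\|\le1-\ep+C\sigma^{Q/(Q-1)}\le1 .
$$

Take the 1-form equal to $L_k$ on the odd triangles and to $L_k'$ on the even
ones. These forms agree along the chords; let $u$ be a primitive. As $L_k$ and
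$L_k'$ tend to $dt$, the oscillation of $u-t$ on $\bigcup_{i\ge k}T_i$ tends to
zero. After adding a constant, $u$ therefore extends continuously by $u=t$ to
$[0,v]$. Its increment along any path is at most the length of the path. (Between
the first and the last visit of the path to $[0,v]$, use the fact that
$\|dt\|=1$.) So $u$ is a calibrator for the part of $\gamma$ formed by the odd
sides and $[0,v]$. Interchanging the parities, we see that the part formed by
$[0,v]$ and the even sides is a shortest path as well. These two parts overlap,
so $\gamma$ is a geodesic.
\end{proof}

\end{document}
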